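# A Near-Linear Algorithm for Probabilistic Branching Bisimulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probabilistic branching bisimilarity of Segala and Lynch in near-linear expected time for two classes of probabilistic automata. Let $m$ be the size of the automaton. If every state and every maximal internal end component has at most $k$ exits, for a fixed $k$, the time is $O(m\log^{O(k)}m)$. For alternating automata it is $O(m\log^4 m)$, without further restriction.

The best earlier algorithm that we know of for this equivalence solves polynomially many linear programs. We replace these by a data structure that tests, in amortised polylogarithmic time, whether a changing set of points lies in the convex hull of $k$ points.

Some restriction on the automata is necessary. Under the orthogonal vectors conjecture, the general problem requires time $m^{2-o(1)}$, even with two transitions per state.

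## 1 Introduction

Branching bisimulation [9] abstracts from the internal steps of a system while retaining the moments at which choices are made. Segala and Lynch [16] extended it to probabilistic automata, which have both nondeterministic and probabilistic choice and include Markov decision processes. In their definition, a transition may be matched by a convex combination of several others.

Without probabilities, branching bisimilarity can be computed very efficiently. For $n$ states and $m$ transitions, Groote and Vaandrager [10] gave an $O(mn)$ algorithm based on bottom states. Groote and Wijs [11] obtained $O(m\log n)$ for a fixed set of actions. They use the smaller-half principle [14], and they split a block by searching for both parts in lockstep. For Markov chains, which have no nondeterminism, Jansen, Groote, Timmers and Yang [12] improved the $O(mn)$ bound of [2] to expected $O(m\log^4n)$. They combine lockstep splitting with the maintenance of strongly connected components under edge deletions [4].

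With both kinds of choice, the known algorithms are much slower. Cattani and Segala [5] compare convex sets of reachable distributions, which takes exponential time for weak bisimilarity. Turrini and Hermanns [17] obtained polynomial time for weak and branching bisimilarity by expressing each matching step as a linear program. Andova and Willemse [1] gave a polynomial algorithm for a formulation of branching bisimilarity on strictly alternating systems. To our knowledge, it has remained open whether near-linear time is possible once the two kinds of choice are mixed.

We show that it is possible for automata of bounded *width* (Theorem 6.3) and for all alternating automata (Theorem 7.3). In the absence of internal divergence, the width is at most the largest number of transitions of a state. Distributions may have arbitrarily large supports, and internal cycles such as retransmission loops are allowed. For unrestricted automata the answer is negative under the orthogonal vectors conjecture (Theorem 8.1).

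The main difficulty is convexity. A block is stable when all its transitions are combinations of those at the bottom of the block. The bottom can be replaced a linear number of times while most of the block stays intact, so we cannot retest each transition every time. We map transitions to points in a space of constant dimension, where the test becomes a range query. General range searching is too slow for our purpose. However, the ranges are spanned by points of the set itself, and we show that this forces the expensive queries to be almost nested.

The results are theoretical. The constants depend heavily on the width, and we have not implemented the algorithms. We do not determine the complexity for widths that are unbounded but subpolynomial.

## 2 Preliminaries

**Definition 2.1 (Probabilistic automaton).** A *probabilistic automaton* consists of:

1. a finite set $S$ of states, with a labelling $L$;
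2. a finite set $\mathit{Act}$ of actions, containing the internal action $\tau$;
3. a finite set of transitions $(s,a,\mu)$, with source $s\in S$, action $a$, and a probability distribution $\mu$ on $S$.

We write $n=|S|$. The size $m$ is $n$ plus the sum of the support sizes of all transitions. States, labels and actions are integers, and arithmetic operations and comparisons take unit time.

A *scheduler* repeatedly either stops or picks a transition of the current state. It may use the history and randomisation. For $t\in E\subseteq S$, we write $t\Rightarrow^a_E\nu$ if some scheduler started in $t$ satisfies the following:

1. It stops with probability 1, and the final state has distribution $\nu$.
2. It only picks transitions with source in $E$.
3. Its action sequence lies in $\tau^*a$ if $a\neq\tau$, and in $\tau^*$ if $a=\tau$.

**Definition 2.2 (Probabilistic branching bisimulation).** A partition $R$ of $S$ is a *probabilistic branching bisimulation* iff, for every class $E\in R$ and all $s,t\in E$:

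1. $L(s)=L(t)$;
2. for every transition $(s,a,\mu)$ there is a $\nu$ with $t\Rightarrow_E^a\nu$ and $\nu(E')=\mu(E')$ for all $E'\in R$.

We say *bisimulation* for short. Two states are *bisimilar* if they share a class in some bisimulation. Allowing a run to continue with internal steps inside its final class gives the same notion, since the class probabilities do not change.

**Definition 2.3 (Width).** For $M\subseteq S$, a transition from $M$ is *internal* to $M$ if its action is $\tau$ and its support lies in $M$. Otherwise it is an *exit* of $M$. A *$\tau$-component* is a set of equally labelled states that is strongly connected by its internal transitions. Singletons count as $\tau$-components. The *width* of the automaton is the largest number of exits of a maximal $\tau$-component.

We use two published results. A hyperplane *crosses* a set if it meets the set without containing it.

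**Theorem 2.4 ([4], with the interface of [7]).** The strongly connected components of a directed graph of size $m$ can be maintained under edge deletions in expected total time $O(m\log^4m)$, provided the deletions do not depend on the algorithm's random choices. The component of a vertex is available in constant time. When a component falls apart, the vertex lists of its pieces are available.

**Theorem 2.5 ([13]).** Fix a dimension $d$. Given $b$ points in $\mathbb R^d$ and an integer $2\le r\le\sqrt b$, one can partition the points in time $O(b\log r)$ into at most $r$ classes of size $O(b/r)$. Each class comes with a relatively open simplex that contains it, and every hyperplane crosses $O(r^{1-1/d})$ of these simplices.

## 3 Cones and splitters: a simple algorithm

Let $\pi$ be a partition of $S$ into *blocks* of equally labelled states. The *profile* $p(u)$ of a transition $u=(s,a,\mu)$ is a vector indexed by $\mathit{Act}\times\pi$. Its entry $(a,B)$ is $\mu(B)$, except that this entry is $0$ when $a=\tau$ and $s\in B$. Entries for other actions are $0$.

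A transition is *inert* if its profile is zero. The *inert graph* has an edge from the source of each inert transition to each state in its support. Reachability always refers to this graph, and reaching a transition means reaching its source. The strongly connected components of the graph are called *components*. Those without outgoing edges are *bottom components*.

For $X\subseteq S$, let $\mathit{Pre}(X)$ be the set of states that reach $X$. Let $K(X)$ be the convex cone generated by the profiles of the transitions from $X$. Profiles are nonnegative, so $K(X)$ is generated by its extreme rays, and each extreme ray is spanned by a profile. We call $\pi$ *stable* if $K(Z)=K(B)$ for every block $B$ and every bottom component $Z\subseteq B$.

The first lemma removes schedulers from the problem.

**Lemma 3.1.** The partition $\pi$ is a bisimulation iff, for every block $B$ and every extreme ray of $K(B)$, each state of $B$ reaches a transition whose profile spans that ray. In particular, a stable partition is a bisimulation.

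**Proof.** ($\Rightarrow$) Let $u$ be a transition from $B$ whose profile spans an extreme ray. Take a scheduler that matches $u$ from $t\in B$. For a non-inert transition $v$, let $x_v$ be the expected number of times it is picked. This is finite, because each use of $v$ ends the run with at least a fixed positive probability.

A run ends as soon as it takes a visible step or leaves $B$. So for $(a,B')\ne(\tau,B)$, entry $(a,B')$ of $\sum_vx_vp(v)$ is the probability that the last step has action $a$ and enters $B'$. Hence $\sum_vx_vp(v)=p(u)$. By extremality, every $v$ with $x_v>0$ has its profile on the ray. Some run of positive probability uses a non-inert transition, and $t$ reaches the first such transition on that run.

($\Leftarrow$) Fix $t\in B$ and an extreme ray. A scheduler can always pick an inert transition with a successor closer to a transition on this ray. It stays in $B$, arrives at such a transition with probability 1, and takes it. If the action is $\tau$, it repeats this until it leaves $B$. The resulting block probabilities form the vector on the ray whose entries sum to 1.

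For any transition $u=(s,a,\mu)$ from $B$, the profile $p(u)$ is a nonnegative combination of these vectors, and all vectors used have action $a$. Mix the corresponding schedulers with the same coefficients. These sum to 1 if $a\ne\tau$. If $a=\tau$, stop at once with the remaining probability $\mu(B)$. This scheduler matches $u$.

Finally, every state reaches a bottom component $Z$. If $K(Z)=K(B)$, then $Z$ has a transition on every extreme ray of $K(B)$. ∎

We say that $\pi$ *respects* bisimilarity if every bisimulation refines $\pi$. The next lemma gives splits that preserve this property.

**Lemma 3.2.** Let $R$ be a bisimulation that refines $\pi$, and let $X\subseteq B\in\pi$. Then $\mathit{Pre}(X)$ is a union of $R$-classes in each of the following cases.

1. $X$ is a union of $R$-classes.
2. $X$ consists of the sources in $B$ of the transitions whose profile lies outside a given convex cone $C$ with $0\in C$.
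3. $X$ is the union of the bottom components $Z\subseteq B$ for which $K(Z)$ belongs to a given family of cones.

**Proof.** For transitions from a class $E\in R$, the $\pi$-profile is the image of the $R$-profile under a linear map $\varphi_E$ that adds up some entries and drops others. In particular, $R$-inert transitions are $\pi$-inert. Write $K_R(E)$ for the cone of the $R$-profiles.

1. Suppose a $\pi$-inert transition from $E$ has a successor in a class $E'\ne E$. Decompose its $R$-profile into extreme rays of $K_R(E)$. By nonnegativity, $\varphi_E$ maps every ray used to zero. One of these rays has a positive entry $(\tau,E')$. By Lemma 3.1, every state of $E$ reaches a transition on that ray. Such a transition is $\pi$-inert, so every state of $E$ reaches $E'$. The claim follows by induction on the length of a path to $X$.

2. If $E$ meets $X$, then $\varphi_E$ maps some extreme ray of $K_R(E)$ outside $C$, since otherwise it would map the whole cone into $C$. Lemma 3.1 gives $E\subseteq\mathit{Pre}(X)$. Apply case 1 to the union of the classes that meet $X$.

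3. It suffices to treat a single cone $K_0$. Let $\kappa(s)$ be the cone generated by the profiles of the transitions that $s$ reaches. Case 2 with $C=\kappa(s)$ gives $\kappa(t)\subseteq\kappa(s)$ for every $t$ in the class of $s$. So $\kappa$ is constant on classes, and by case 1 the set
$$W=B\setminus\mathit{Pre}(\{s\in B\mid\kappa(s)\ne K_0\})$$
is a union of classes. It contains $X$, and each of its states reaches $X$. Hence $\mathit{Pre}(X)=\mathit{Pre}(W)$, and case 1 applies again. ∎

The *weight* $w(s)$ of a state is one, plus the support sizes of its transitions, plus the number of supports that contain it. Thus $w(S)\le 2m$. Blocks are numbered. When $B$ is split into $\mathit{Pre}(X)$ and $B\setminus\mathit{Pre}(X)$, we write $N$ for the lighter part, taking $\mathit{Pre}(X)$ in case of a tie. The part $N$ receives the next unused number, and the other part keeps the number of $B$.

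This gives the following deterministic algorithm.

```
π := the partition by labels; mark all blocks
while some block is marked
    B  := the marked block with the least number
    Z0 := the bottom component of B whose least state is smallest
    if some bottom component of B has a cone other than K(Z0)
(a)     X := the union of the bottom components of B with cone K(Z0)
    else
(b)     X := the sources in B of transitions with profile outside K(Z0)
    if X is empty
        unmark B
    else
        split B into Pre(X) and B \ Pre(X), with lighter part N
        mark both parts and every block with a transition into N
```

Every split is proper, because some bottom component of $B$ avoids $X$. The profiles and inert edges of an unmarked block have not changed since the block was last checked. So the algorithm ends with a stable partition. By Lemmas 3.1 and 3.2, this partition is the coarsest bisimulation.

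## 4 Components: splitting in the time of the lighter part

This section adapts the lockstep splitting of [11, 12]. A state lies in the lighter part at most $\log_2 2m$ times, so the sum of $w(N)$ over all splits is $O(m\log m)$. This also bounds the number of markings, and hence the number of iterations.

A transition $u=(s,a,\mu)$ is *affected* by a split of $B$ if its source or a state in its support lies in $N$. Other profiles do not change. For an affected transition, put $x(u)=\mu(B\setminus N)$ if $a=\tau$ and $s\in N$, and put $x(u)=\mu(N)$ otherwise. These numbers can be computed in time $O(w(N))$, and they determine the new profiles:

- If $a=\tau$ and $s\in B$, then $x(u)$ becomes the entry for the part that does not contain $s$.
- Otherwise, mass $x(u)$ moves from the entry for $B$ to the entry for $N$.

When transitions cease to be inert, we delete their edges in sorted order, using Theorem 2.4. In all our algorithms, the sequence of splits is independent of the random choices of that data structure.

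When a component falls apart, a heaviest piece inherits its identity. The other pieces are called *new*. Traversing the pieces in lockstep identifies the new ones in time proportional to their weight. A new piece has at most half the weight of the old component, so the total weight of all new components is $O(m\log m)$. Within this time we maintain the number $\mathit{out}(Z)$ of inert edges that leave each component $Z$, and thereby the bottom components.

**Lemma 4.1.** Every bottom component is a maximal $\tau$-component, its non-inert transitions are its exits, and it remains a bottom component under later splits.

**Proof.** A $\tau$-component that lies in one block lies in one component, because its internal transitions are inert. A split along $\mathit{Pre}(X)$ never separates two states of a component. By induction, every $\tau$-component always lies in one component.

The inert transitions of a bottom component $Z$ are exactly its internal ones. So $Z$ is a $\tau$-component, and it is maximal by the previous paragraph. Its internal transitions stay inert, and its exits stay non-inert. ∎

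To carry out a split, we run two searches.

1. The *first search* enumerates $X$ and follows inert edges backwards. It collects $\mathit{Pre}(X)$.
2. The *second search* collects the bottom components of $B$ that avoid $X$. It traverses the inert edges entering each collected component and counts them at their source components. When the count of $Z$ reaches $\mathit{out}(Z)$, it *tests* whether $Z$ meets $X$, and collects $Z$ if not.

By induction over the acyclic graph of components, the second search collects exactly $B\setminus\mathit{Pre}(X)$. It also has the following property.

> (∗) When $Z$ is tested, every other component that $Z$ reaches has already been collected.

The searches take single steps in turn until one of them ends. A test counts as one step and is paid for separately. Each search spends at least $w(s)$ steps on each state it collects. So if the heavier part is found first, we can afford to scan $B$ for the lighter part.

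The enumeration of $X$ may modify a data structure, and we log these modifications. If $\mathit{Pre}(X)$ is empty or is the lighter part, we complete the enumeration and *keep* its modifications. Otherwise we undo them.

**Lemma 4.2.** Suppose the bottom components that avoid $X$ can be listed in time $O(\log m)$ each. Then the two searches take $O((1+w(N))\log m+e)$ steps. Here $e$ is the time of the enumeration if it is kept and $0$ otherwise, and $N=\emptyset$ if $X=\emptyset$.

**Proof.** The search for the lighter part needs at most this many steps, and the alternation ends no later than that search. Undoing modifications costs no more than making them. ∎

## 5 Convex hulls: finding a point outside

It remains to enumerate $X$ and to perform the tests in case (b). In this section and the next, $k\ge1$ is fixed, and constants may depend on it.

An *item* is a point $(v,\theta)\in\mathbb R^k\times\mathbb N$, where $\theta$ is called its *stamp*. Different items may have the same coordinates. For a set $G$ of at most $k$ items, define
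$$P_\theta(G)=\operatorname{conv}\{v\mid(v,\theta')\in G,\ \theta'\le\theta\},\qquad Q(G)=\{(v,\theta)\in\mathbb R^{k+1}\mid v\in P_\theta(G)\}.$$
The polytopes $P_\theta(G)$ increase with $\theta$, and there are at most $k+1$ different ones. This gives three properties.

- **(Q1)** If $G'\subseteq Q(G)$, then $Q(G')\subseteq Q(G)$.
- **(Q2)** $Q(G)$ is a union of faces of an arrangement of $O(1)$ hyperplanes.
- **(Q3)** Whether $(v,\theta)\in Q(G)$ depends only on the items of $G$ with stamp at most $\theta$.

A *hull structure* stores items under insertions and deletions. A *query* $G$ returns a stored item outside $Q(G)$, or reports that there is none.

**Definition 5.1 (Regular sequence).** A sequence of operations is *regular* if no item is inserted twice and, whenever a query $G$ precedes a query $G'$, each $g\in G'$ satisfies at least one of the following:

1. $g$ is stored when $G$ is asked;
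2. $g\in Q(G)$;
3. the stamp of $g$ exceeds the stamps of all items inserted before $G$.

The construction below uses the logarithmic method [3]. It reinserts points in the manner of Chan's dynamic convex hulls [6], and it counts violations in the spirit of Clarkson's reweighting [8].

**Lemma 5.2.** For every $q\ge2$ there is a randomised hull structure with the following properties, for any adaptively chosen regular sequence of $\ell\le q$ operations.

1. Its answers are always correct, and it uses a query $G$ only through $Q(G)$.
2. Each query is *unlucky* with probability at most $q^{-10}$.
3. If no query is unlucky, the total time is $O(\ell\log^{4k+10}q)$. In any case it is $O(\ell^2\log^{4k+10}q)$.

**Proof.** Put $H=\lceil2\log_2q\rceil+2$ and $r=(cH^2)^{k+2}$, for a sufficiently large integer constant $c$. We make the items distinct points of $\mathbb R^{k+2}$ by appending a serial number, which $Q(G)$ ignores.

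*The structure.* Items are kept in *buckets* at positions $0,1,\dots$. A bucket built from $b\ge r^2$ items is divided into *cells* by Theorem 2.5. In a smaller bucket, each item forms a cell whose simplex is a single point.

Cells start *closed* and may later be *opened*. Each cell, open or closed, keeps a list of those of its original items that have not been deleted. Between operations, every stored item lies in exactly one closed cell.

To *place* an item, find the first empty position $j$. Build a bucket there from this item and the stored items in the closed cells at lower positions, and discard the lower buckets. An insertion places its item. A query places each item at most once more, so the number $P$ of placements is at most $\ell+\ell^2$. As with a binary counter, at most $H$ positions are used, and the sizes of all buckets ever built sum to at most $PH$.

Each bucket also has a counter for every stored item, including items outside the bucket. These counters are implicitly zero when the bucket is built. For each positive value, the bucket keeps an array of the stored items whose counter has that value. A deletion removes the item from at most $H$ lists and $H$ arrays.

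*Queries.* For a bucket $\Sigma$, let $\theta_\Sigma$ be the largest stamp among the items from which it was built. Let $G_\Sigma$ consist of the items of $G$ with stamp at most $\theta_\Sigma$. The set $Q(G_\Sigma)$ is determined by $Q(G)$ and $\theta_\Sigma$. By (Q3), these two sets contain the same items of $\Sigma$. A query proceeds as follows.

1. If some cell of a bucket $\Sigma$ has a nonempty list and a simplex disjoint from $Q(G_\Sigma)$, return an item from that list.
2. Draw $\Theta(r\log q)$ random items from each nonempty array. If one lies outside $Q(G)$, return it.
3. In each bucket $\Sigma$, open every closed cell that has a nonempty list and a simplex not contained in $Q(G_\Sigma)$. Let $O$ be the set of their stored items outside $Q(G)$. In every bucket where a cell was just opened, increment the counters of all items of $O$. Then place the stored items of the newly opened cells again. Return an item of $O$, or report that there is none.

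In step 3, $O$ is the set of all stored items outside $Q(G)$, so the answer is correct. Because of step 1, a cell whose simplex is a single point is never opened.

Call the query *unlucky* if it reaches step 3 although more than a fraction $1/(2r)$ of some array lies outside $Q(G)$. At most $r$ queries open cells in a given bucket, so there are at most $Hr$ arrays. A suitable constant in step 2 therefore gives the stated probability. Assume now that no query is unlucky.

*The counters stay small.* Fix a bucket $\Sigma$ built from $b$ items. Call a query *active* if it opens a cell of $\Sigma$. Let $n_i$ be the number of items whose counter in $\Sigma$ ever has value $i$. Then $n_1\le q$. For $i\ge1$, each of the at most $r$ active queries moves at most $n_i/(2r)$ items from value $i$ to value $i+1$. So $n_{i+1}\le n_i/2$, and no counter exceeds $H$.

*Active queries are almost nested.* Let $G'$ be the last active query. Call an earlier active query $G$ *exceptional* if some $g\in G'_\Sigma$ lies outside $Q(G)$. Such a $g$ violates condition 2 of Definition 5.1. It also violates condition 3, because its stamp is at most $\theta_\Sigma$ and $\Sigma$ was built before $G$. So $g$ was stored when $G$ was asked, and its counter was incremented. Hence at most $kH$ queries are exceptional. For every other active query $G$, (Q3) and (Q1) give $Q(G'_\Sigma)\subseteq Q(G_\Sigma)$.

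*Few items are placed again.* A cell opened by a non-exceptional query thus has a simplex not contained in $Q(G'_\Sigma)$. So every opened cell of $\Sigma$ is of one of two kinds.

- Its simplex meets $Q(G_\Sigma)$ without being contained in it, where $G$ is $G'$ or an exceptional query. By (Q2), the simplex is crossed by one of $O(H)$ hyperplanes. These cells together hold $O(Hb\,r^{-1/(k+2)})$ items, which is at most $b/(2H)$ for large $c$.
- Its simplex is disjoint from $Q(G'_\Sigma)$. Since $G'$ passed step 1, all items of this cell were deleted during the lifetime of $\Sigma$.

Each deletion falls within the lifetime of at most $H$ buckets. Summing over all buckets gives
$$P\le\ell+\frac{PH}{2H}+\ell H,$$
and hence $P\le2\ell(H+1)$.

*Time.* Building buckets and updating counters takes $O(PH\log r)$ time. Comparing a simplex with $Q(G_\Sigma)$ takes constant time. The remaining work is therefore $O(Hr^2\log q)=O(\log^{4k+10}q)$ per operation. The two time bounds follow from the two bounds on $P$. ∎

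## 6 Detailed algorithm

Let the automaton have width at most $k$.

### 6.1 Data structures

For each action $a$ and block number $i$, let $\rho(a,i)$ be an independent uniform vector in $\{1,\dots,2km^3\}^k$. It is drawn at first use and kept in a search tree. For a nonzero nonnegative vector $p$, define
$$\mathit{pt}(p)=\left(\frac{\sum_{a,i}p(a,i)\,\rho(a,i)}{\sum_{a,i}p(a,i)},\ \ \max\{i\mid p(a,i)>0\text{ for some }a\}\right).$$

In addition to the data of Section 4, we maintain the following.

1. Each non-inert transition $u$ has an item $\mathit{pt}(p(u))$, whose numerator and denominator are stored separately. When $u$ is affected, it receives a new item. If its source is in $N$, the item is computed from scratch. Otherwise it is computed from $x(u)>0$ in time $O(\log m)$, and its stamp is the number of $N$.

2. Each block and each component has its own hull structure, which stores the items of its transitions. After a split, fresh structures are built for $N$, for the components inside $N$, and for all new components. The other structures are updated by insertions and deletions.

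3. Each bottom component $Z$ has a set $G(Z)$ of at most $k$ items, by Lemma 4.1. Its *signature* is the sorted list of the pairs $(v,\theta)$, with $\theta\in\mathbb N$, such that $v$ is a vertex of $P_\theta(G(Z))$ outside $P_{\theta-1}(G(Z))$. This list has at most $k$ entries, depends only on $Q(G(Z))$, and generates $Q(G(Z))$.

4. Each block keeps its bottom components in two search trees, one ordered by signature and one by least state.

By Section 4, these data undergo $O(m\log m)$ updates in total.

### 6.2 Finding and splitting unstable blocks

We run the algorithm of Section 3 with two substitutions. Instead of the cones of bottom components, we compare their signatures. Instead of testing $p(u)\in K(Z_0)$ for a non-inert $u$, we test whether the item of $u$ lies in $Q(G(Z_0))$.

In case (a), the tree of signatures lists both $X$ and the remaining bottom components. No other component meets $X$, so the tests are trivial.

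In case (b), all bottom components of $B$ have the same signature, and they all avoid $X$. To enumerate $X$, we repeatedly put the query $G(Z_0)$ to the hull structure of $B$ and delete the item returned. These deletions are kept only if the sources move to $N$, where their items are replaced anyway. To test a component, we put the same query to its own hull structure.

**Lemma 6.1.** The operations on each hull structure that are not undone form a regular sequence, after replacing some queries $G$ by sets with the same region $Q(G)$.

**Proof.** Let a query $G$ precede a query $G'$.

Consider first the structure of a block. Each $g\in G'$ is stored when $G'$ is asked. If $g$ was inserted before $G$, condition 1 holds. Otherwise its stamp is the number of a block created after $G$, and condition 3 holds.

Now consider the structure of a component. Say it belongs to $Z$ at the time of $G$, and to $Z'\subseteq Z$ at the time of $G'$. All bottom components of the block of $Z'$ have the same signature. So we may take $G'=G(Y)$ for a bottom component $Y$ that $Z'$ reaches. Between the two queries, $Z'$ was never in a lighter part, since its structure would then have been replaced. The same holds for $Y$, which is in the same block.

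Let $g\in G(Y)$ be the item of a transition $u$. If $u$ has been affected since $G$, then the stamp of $g$ is the number of a block created after $G$, and condition 3 holds. Otherwise $g$ was already the item of $u$ at the time of $G$. The inert graph only loses edges, so $Z$ reached $u$ at that time. If the source of $u$ was in $Z$, condition 1 holds. If not, the source had been collected, by (∗), and condition 2 holds. ∎

### 6.3 Correctness and complexity

**Lemma 6.2.** For every choice of $\rho$, all partitions computed respect bisimilarity. With probability at least $1/2$, the final partition is stable.

**Proof.** The first coordinate of $\mathit{pt}(p+p')$ is a convex combination of those of $\mathit{pt}(p)$ and $\mathit{pt}(p')$. Its stamp is the larger of their stamps. Hence
$$\{0\}\cup\{p\ge0\mid p\ne0,\ \mathit{pt}(p)\in Q(G(Z_0))\}$$
is a convex cone, and Lemma 3.2(2) justifies the splits in case (b).

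For the same reason, $P_\theta(G(Z))$ consists of the first coordinates of the points $\mathit{pt}(p)$ that have $0\ne p\in K(Z)$ and stamp at most $\theta$. So the signature of $Z$ is a function of $K(Z)$, and Lemma 3.2(3) justifies case (a).

It also follows that, for a non-inert $u$,
$$p(u)\in K(Z)\ \Longrightarrow\ \mathit{pt}(p(u))\in Q(G(Z)).$$
Normalise $p(u)$ and the nonzero profiles of $Z$ so that the entries of each sum to 1. The converse implication holds if the linear map given by $\rho$ is injective on their affine hull. This hull has dimension at most $k$. Injectivity can therefore fail only if a nonzero polynomial of degree at most $k$ in the entries of $\rho$ vanishes. By the Schwartz–Zippel lemma, this has probability at most $1/(2m^3)$.

The algorithm of Section 3 is deterministic. It passes through at most $n$ partitions, each with at most $nm$ pairs $(Z,u)$. With probability at least $1/2$, the converse holds for all these pairs. In these partitions, equal signatures then imply equal cones as well. By induction on the iterations, the present algorithm makes the same decisions as that of Section 3. ∎

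**Theorem 6.3.** For every fixed $k\ge1$, the probabilistic branching bisimilarity of an automaton of size $m$ and width at most $k$ can be computed in expected time $O(m\log^{O(k)}m)$. The output is always correct.

**Proof.** There are $O(m\log m)$ iterations, each with $O(m)$ operations on hull structures. So $q=O(m^3)$ bounds the number of all operations, including those undone. With probability at least $1-q^{-9}$, no query is unlucky. The remaining case contributes negligibly to the expected time, by the worst-case bound of Lemma 5.2.

A kept enumeration makes at most $w(N)+1$ queries. The structures of the blocks therefore undergo $O(m\log m)$ operations that are not undone. By Lemmas 5.2 and 6.1, these take time $O(m\log^{O(k)}m)$. By Lemma 4.2, a bound of the same form holds for the number of search steps, and hence for the number of tests. A second application of Lemma 5.2 bounds the time spent in the structures of the components. Theorem 2.4 adds $O(m\log^4m)$.

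At the end we check stability exactly. Compute all profiles as sorted sparse vectors. In each block $B$, choose the bottom component $Z_0$ whose profiles have the fewest nonzero entries in total. Check that every profile of $B$ lies in $K(Z_0)$. Also check that every profile of $Z_0$ lies in $K(Z)$, for each other bottom component $Z\subseteq B$.

To decide whether $p\in K(Z)$, discard the generators that have more nonzero entries than $p$, as they cannot be used. There remain at most $k$ unknowns and $O(|\operatorname{supp}p|)$ equations. Gaussian elimination on each linearly independent subset of generators decides this system in time $O(|\operatorname{supp}p|)$. By the choice of $Z_0$, the whole check takes time $O(m\log m)$.

If the check succeeds, the partition is the coarsest bisimulation, by Lemmas 3.1 and 6.2. Otherwise we restart with a new $\rho$. The expected number of runs is at most two. ∎

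## 7 Application to alternating automata

In the alternating model [1, 15], nondeterministic and probabilistic choices are made in different states. The width may be unbounded, but hull structures are not needed.

**Definition 7.1 (Alternating automaton).** An automaton is *alternating* if every state either has a single transition, or has only transitions whose support is a single state.

A *slice* is a maximal set of non-inert transitions that have their sources in the same block and have proportional profiles.

**Lemma 7.2.** Let the automaton be alternating, let $R$ be a bisimulation that refines $\pi$, and let $X$ be the set of sources of a slice. Then $\mathit{Pre}(X)$ is a union of $R$-classes.

**Proof.** Let $u$ be in the slice, with source in $E\in R$. Then $u$ is not $R$-inert. We claim that its $R$-profile spans an extreme ray of $K_R(E)$. If its support is a single state, the profile is a unit vector and the claim is clear. Otherwise $u$ is the only transition that its source reaches, and by Lemma 3.1 it spans the only extreme ray.

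By Lemma 3.1, every state of $E$ therefore reaches a transition from $E$ with a proportional $R$-profile. That transition is in the same slice, so $E\subseteq\mathit{Pre}(X)$. Now apply Lemma 3.2(1). ∎

**Theorem 7.3.** The probabilistic branching bisimilarity of an alternating automaton can be computed in expected time $O(m\log^4m)$.

**Proof.** Suppose some slice has no transition from some bottom component of its block. Then we split that block, taking for $X$ the sources of the slice. The split is proper, and it is justified by Lemma 7.2. When no such slice remains, the partition is stable. Blocks are marked as in Section 3, and ties are broken by the numbers of blocks and slices.

We maintain the slices by sorting, as in Markov chain lumping [18]. Each non-inert $u$ has a scale $\lambda(u)>0$ such that $p(u)/\lambda(u)$ is constant on its slice. The initial slices are found by sorting the normalised profiles.

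After a split, unaffected transitions keep their slice. Affected non-inert transitions are regrouped by their old slice, by whether their source is in $N$, and by $x(u)/\lambda(u)$. By the update rules of Section 4, these three data agree exactly when the new profiles are proportional and the sources share a block. A formerly inert transition with $x(u)>0$ receives $\lambda(u)=x(u)$ and is grouped by its source block alone.

We also maintain the following.

1. A search tree counts the transitions of each component in each slice. This answers a test in time $O(\log m)$.
2. Each block stores the set of its bottom components. Each slice stores the subset of those that have a transition in it. These sets are binary tries, keyed by least state, with leaf counts at the nodes. Descending in both tries where the counts differ lists the bottom components that avoid $X$, in time $O(\log m)$ each.
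3. Each block has a heap of its nonempty slices, keyed by the sizes of these subsets. Comparing the minimum with the number of bottom components finds a slice to split on, if there is one.

There are $O(1)$ updates for each affected transition, for each state of $N$, and for each state and transition of a new component or a new bottom component. They take time $O(m\log^2m)$ in total. Enumerating a slice takes time $O(w(\mathit{Pre}(X)))$, so by Lemma 4.2 the searches and their tests take time $O(m\log^3m)$. The cost of Theorem 2.4 dominates. ∎

## 8 A lower bound for unrestricted automata

The *orthogonal vectors problem* asks whether two sets $U,V\subseteq\{0,1\}^d$, each of size $h$, contain vectors $x\in U$ and $y\in V$ with $x\cdot y=0$. The orthogonal vectors conjecture states that for every $\varepsilon>0$ there is a $c$ such that no randomised algorithm solves the case $d=c\log h$ in time $O(h^{2-\varepsilon})$. It follows from the randomised strong exponential time hypothesis [19].

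**Theorem 8.1.** Assume the orthogonal vectors conjecture, and let $0<\alpha\le1$ and $\varepsilon>0$. Then probabilistic branching bisimilarity cannot be computed in expected time $O(m^{1+\alpha-\varepsilon})$ on automata of width at most $m^\alpha$. This holds even if every state has at most two transitions and every support has size $O(\log m)$.

**Proof.** Let $V'\subseteq V$. Take states $z_0,\dots,z_d$ with distinct labels and no transitions. All other states share one further label.

Take a cycle $M$ of $|V'|+d$ states, connected by $\tau$-transitions of probability 1. Give each of its states one $a$-transition. For each $1\le i\le d$, one of these leads to $z_i$. For each $y\in V'$, one is uniform on $\{z_0\}\cup\{z_i\mid y_i=1\}$.

For each $x\in U$, add a state $s_x$. It has a $\tau$-transition to a state of $M$, and an $a$-transition $u_x$ that is uniform on $\{z_0\}\cup\{z_i\mid x_i=0\}$.

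Consider profiles with respect to the partition by labels. If $p(u_x)\in K(M)$, the partition into $M\cup\{s_x\}$ and singletons is stable. Otherwise Lemma 3.2(2) separates $s_x$ from $M$. So $s_x$ is bisimilar to the states of $M$ iff $p(u_x)\in K(M)$.

A nonnegative combination equal to $p(u_x)$ must use the transition of some $y\in V'$ to put mass on $z_0$. The support of that transition lies within the support of $u_x$, so $x\cdot y=0$. Conversely, if $x\cdot y=0$, a multiple of this profile can be completed to $p(u_x)$ with the transitions to single states. Thus bisimilarity reveals whether $U\times V'$ contains an orthogonal pair.

Divide $V$ into $O(h^{1-\alpha})$ sets $V'$ of size at most $h^\alpha/2$. Each resulting automaton has size $h\le m=O(hd)$. For large $h$, its width is $|V'|+d\le m^\alpha$. An algorithm with the stated running time would therefore solve the orthogonal vectors problem in time $h^{2-\varepsilon}d^{O(1)}$, contradicting the conjecture. ∎

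## References

[1] S. Andova and T.A.C. Willemse. Branching bisimulation for probabilistic systems: characteristics and decidability. *Theoretical Computer Science* 356(3), 2006.

[2] C. Baier and H. Hermanns. Weak bisimulation for fully probabilistic processes. *CAV*, 1997.

[3] J.L. Bentley and J.B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. *Journal of Algorithms* 1(4), 1980.

[4] A. Bernstein, M. Probst and C. Wulff-Nilsen. Decremental strongly-connected components and single-source reachability in near-linear time. *STOC*, 2019.

[5] S. Cattani and R. Segala. Decision algorithms for probabilistic bisimulation. *CONCUR*, 2002.

[6] T.M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. *Journal of the ACM* 57(3), 2010.

[7] K. Chatterjee, W. Dvořák, M. Henzinger and A. Svozil. Near-linear time algorithms for Streett objectives in graphs and MDPs. *CONCUR*, 2019.

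[8] K.L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM* 42(2), 1995.

[9] R.J. van Glabbeek and W.P. Weijland. Branching time and abstraction in bisimulation semantics. *Journal of the ACM* 43(3), 1996.

[10] J.F. Groote and F.W. Vaandrager. An efficient algorithm for branching bisimulation and stuttering equivalence. *ICALP*, 1990.

[11] J.F. Groote and A. Wijs. An $O(m\log n)$ algorithm for stuttering equivalence and branching bisimulation. *TACAS*, 2016.

[12] D.N. Jansen, J.F. Groote, F. Timmers and P. Yang. A near-linear-time algorithm for weak bisimilarity on Markov chains. *CONCUR*, 2020.

[13] J. Matoušek. Efficient partition trees. *Discrete & Computational Geometry* 8, 1992.

[14] R. Paige and R.E. Tarjan. Three partition refinement algorithms. *SIAM Journal on Computing* 16(6), 1987.

[15] A. Philippou, I. Lee and O. Sokolsky. Weak bisimulation for probabilistic systems. *CONCUR*, 2000.

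[16] R. Segala and N. Lynch. Probabilistic simulations for probabilistic processes. *Nordic Journal of Computing* 2(2), 1995.

[17] A. Turrini and H. Hermanns. Polynomial time decision algorithms for probabilistic automata. *Information and Computation* 244, 2015.

[18] A. Valmari and G. Franceschinis. Simple $O(m\log n)$ time Markov chain lumping. *TACAS*, 2010.

[19] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348, 2005.
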